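\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{array}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}^{2}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\lc}{\ell_{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\spmx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Fr}{Fr}
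\DeclareMathOperator{\mass}{mass}

\title{\bfseries Modular knots obey the Chebotarev law\\ by an exchange of subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geodesic flow of the modular orbifold lives on the complement of a trefoil in $S^{3}$, and its closed orbits are the modular knots.
Ueki proved that these knots, with the trefoil added, obey the Chebotarev law when they are ordered by the trace or by a generic length,
and that for the word length a parity is the only obstruction.
We prove the three theorems in full by one elementary argument.
Almost every modular knot has a subword that can be exchanged for others so that the Frobenius element runs through the group while the length hardly moves.
No Markov partition, transfer operator, $L$-function, group representation, or prime orbit theorem is needed.
\end{abstract}

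{\small\setcounter{tocdepth}{1}\tableofcontents}

\part{Statements, and the three lengths}

\section{Introduction}\label{sec.intro}

\subsection{The Chebotarev law}

For an oriented knot $K$ disjoint from a link $\LL\subset S^{3}$, we write $[K]$ for its conjugacy class in $\pi_1(S^{3}-\LL)$.

\begin{dfn}\label{dfn.law}
A sequence $(K_i)_{i\geq1}$ of pairwise disjoint oriented knots in $S^{3}$ \emph{obeys the Chebotarev law} if the following is true
for each $n\geq1$ and each homomorphism $\rho$ of $\pi_1(S^{3}-(K_1\cup\dots\cup K_n))$ onto a finite group $G$.
Whenever $C$ is a conjugacy class of $G$, the indices $j>n$ with $\rho([K_j])=C$ form a set of natural density $\#C/\#G$.
\end{dfn}

The notion comes from a question of Mazur \cite{Mazur}.
The first examples are due to McMullen \cite{McMullen}, who treated the closed orbits of mixing pseudo-Anosov flows on closed 3-manifolds.
His proof reduces the problem, by a Markov section, to the equidistribution theorem for symbolic flows of Parry and Pollicott \cite{PP86,PP90},
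which is proved with $L$-functions; see also Adachi and Sunada \cite{AS}.

The manifold $M=\PSL_2\Z\backslash T^{1}\HH$ is not closed: it is the complement of a trefoil $K_{2,3}\subset S^{3}$.
The closed orbits of its geodesic flow are the \emph{modular knots} of Ghys \cite{Ghys}.
Ueki \cite{Ueki} established the law for them, and in \cite{Ueki2} he extended it to compact Lie groups with the same tools.
The purpose of this article is to give a much shorter proof of the main theorems of \cite{Ueki}.

\subsection{The three orderings}

A modular knot $C_\gamma$ is coded by a primitive cyclic word $\gamma$ in the letters $L=\spmx{1&0\\1&1}$ and $R=\spmx{1&1\\0&1}$ that involves both letters.
It has three kinds of length.
The \emph{combinatorial length} $\lc(\gamma)$ is the number of letters.
For a positive H\"older function $h$ on $\{L,R\}^{\Z}$, the length $\ell_h(\gamma)$ is the sum of $h$ over the shifts of the periodic sequence of $\gamma$, taken over one period.
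The \emph{hyperbolic length} is $\ell(\gamma)=2\log r(\gamma)$, where $r$ is the spectral radius; it is an increasing function of the trace.

The statements below are Theorems A--D of \cite{Ueki}.

\begin{thmA}[Precise form in Theorem \ref{thm.comb}]\label{thmA}
Let $\LL$ consist of finitely many modular knots and possibly $K_{2,3}$, and let $\rho\colon\pi_1(S^{3}-\LL)\surj G$ be a surjection onto a finite group.
The following are equivalent.
\begin{enumerate}
\item For each conjugacy class $C$, the proportion of the knots with $\rho([C_\gamma])=C$ among those with $\lc(\gamma)\leq T$ tends to $\#C/\#G$ as $T\to\infty$.
\item No homomorphism $\chi\colon G\to\{\pm1\}$ satisfies $\chi(\rho([C_\gamma]))=(-1)^{\lk(C_\gamma,K_{2,3})}$ for all but finitely many $\gamma$.
\end{enumerate}
Both conditions hold if $K_{2,3}\not\subset\LL$.
\end{thmA}

In the next two theorems, knots of equal length are listed in any order, and $K_{2,3}$ is put at any place in the sequence.

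\begin{thmA}[Theorem \ref{thm.main}]\label{thmB}
If $\ell_h(\gamma_1)/\ell_h(\gamma_2)\notin\Q$ for some $\gamma_1$ and $\gamma_2$, then the modular knots listed by increasing $\ell_h$ obey the Chebotarev law.
\end{thmA}

\begin{thmA}[Theorem \ref{thm.main}]\label{thmC}
The modular knots listed by increasing trace obey the Chebotarev law.
\end{thmA}

The orderings define different densities. Let $\Psi(\gamma)$ be the number of letters $R$ in $\gamma$ minus the number of letters $L$, that is, the Rademacher symbol.

\begin{thmA}[Section \ref{subsec.densities}]\label{thmD}
The set $\{|\Psi|\leq\ell\}$ has density $\frac2\pi\arctan\frac\pi3$ for $\ell$.
It has density $1$ for $\lc$, and for $\ell_h$ whenever $\min h/\max h>0.93$.
The set $\{\Psi\text{ is even}\}$ has density $\frac12$ in the orderings of Theorems \ref{thmB} and \ref{thmC},
whereas its proportion in $\{\lc\leq T\}$ has lower limit $\frac13$ and upper limit $\frac23$.
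\end{thmA}

Our contribution is the proof of Theorems \ref{thmA}, \ref{thmB}, and \ref{thmC}.
Theorem \ref{thmD} is included for completeness, with the argument of \cite{Ueki} and slightly different constants (the bound there is $0.9709$).

\subsection{Method}

We compare the conjugacy classes with each other and never count any of them asymptotically.
We construct finitely many words $m_{g,t}$, where $g$ runs through $G$ and $t$ through a fine grid in $(0,1]$.
For every word $b$, the closed orbit $m_{g,t}b$ has Frobenius element $g\beta(b)$ and length close to $\tau(b)+t$, where $\beta(b)$ and $\tau(b)$ depend on $b$ alone.
Each $b$ thus gives a family of orbits in which the law holds exactly, and a threshold on the length disturbs at most one value of $t$.
Almost every knot belongs to such a family.
Table \ref{table} shows what takes the place of each part of \cite[Sections 4--11]{Ueki}.

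\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{27mm}|>{\raggedright\arraybackslash}p{61mm}>{\raggedright\arraybackslash}p{51mm}@{}}
\hline
step & in \cite{Ueki} & here\\
\hline
removal of knots & Markov sections with an escape locus, their refinements, and a spine & one rectangle that misses the link (Lemma \ref{lem.generate})\\
the parity & Simon's formula for linking numbers & one small loop (Lemma \ref{lem.two})\\
equidistribution & twisted Perron--Frobenius theory for $\lc$; the theorem of Parry and Pollicott for $\ell_h$; Mayer's operator and a Tauberian theorem for $\ell$ & one exchange of subwords for all three lengths (Proposition \ref{prop.exchange})\\
\hline
\end{tabular}
\caption{The two proofs.}\label{table}
\end{table}

Apart from textbook material, the proof of Theorems \ref{thmA}--\ref{thmC} quotes only the classical coding of geodesics and the linking formula of Ghys, both stated in Section \ref{sec.coding}.
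The idea of comparing two counts by exchanging a pattern that almost always occurs is that of Kesten \cite{Kesten}.
Remarks \ref{rem.sources.top} and \ref{rem.sources.exchange} give the other sources.

\subsection{Organization}

Part I recalls the coding, isolates three properties shared by the three lengths, and derives Theorem \ref{thmD} from the other theorems.
In Part II, Section \ref{sec.count} contains the counting and Section \ref{sec.top} the topology.
Section \ref{sec.exchange} combines them into the exchange, which is applied in Sections \ref{sec.main} and \ref{sec.comb}.
Section \ref{sec.remarks} describes the scope of the method.

\section{Modular knots and words}\label{sec.coding}

\subsection{Blocks}

A \emph{block} is a string $L^{p}R^{q}$ with $p,q\geq1$.
A \emph{word} is a finite sequence of blocks, nonempty unless we say otherwise.
Thus the words are the strings of letters that begin with $L$ and end with $R$.
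A word $w$ has $n(w)$ blocks and $|w|$ letters, and $w$ also denotes the product matrix.
Subwords and rotations are always taken blockwise.
A \emph{cyclic word} is a word up to rotation, and it is \emph{primitive} if it is not a proper power.

\subsection{The Farey section}

We recall the classical coding; see Series \cite{Series}.
Put $\Gamma=\PSL_2\Z$.
The $\Gamma$-translates of the imaginary axis $e$ are the edges of the Farey tessellation.
They are disjoint and locally finite, and $\Gamma$ permutes the oriented edges simply transitively.
The vectors tangent to the edges therefore give a single orbit $E\subset M$, which is a properly embedded line.
The other vectors based on the edges give a surface $S$, closed in $M-E$ and transverse to the flow.
A point of $S$ has a unique lift that crosses $e$ from left to right.
The backward and forward endpoints $(\xi,\eta)$ of its geodesic identify $S$ with $(-\infty,0)\times(0,\infty)$.

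The next edge crossed is $Le$ if $\eta<1$ and $Re$ if $\eta>1$, and there is none if $\eta=1$.
We say that the orbit \emph{reads} $L$ or $R$ on the way to its next return to $S$. The following hold.
\begin{itemize}
\item[(F1)] The orbit of $(\xi,\eta)$ begins by reading a string $w$ of letters if and only if $\eta\in w(0,\infty)$. It then arrives at $(w^{-1}\xi,w^{-1}\eta)$.
\item[(F2)] The first coordinate lies in $(-\infty,-1)$ after the letter $R$ is read, and in $(-1,0)$ after $L$.
\item[(F3)] A word $w$ is a hyperbolic matrix. If $w^{-}$ and $w^{+}$ are its repelling and attracting fixed points, then $(w^{-},w^{+})\in S$, and this point reads $w$ periodically.
Let $C_w$ be the loop traced while $w$ is read once. Then $w\mapsto C_w$ induces a bijection from the primitive cyclic words to the modular knots.
\end{itemize}

With suitable orientations, $\lk(C_\gamma,K_{2,3})=\Psi(\gamma)$ by a theorem of Ghys \cite[Sections 3.3--3.5]{Ghys}.
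We need only the consequence
\begin{equation}\label{eq.ghys}
\lk(C_w,K_{2,3})\equiv|w|\pmod 2\qquad\text{for every word }w.
\end{equation}

\section{On the lengths}\label{sec.lengths}

\subsection{Three common properties}

\begin{dfn}\label{dfn.length}
An \emph{admissible length} is a positive function $\lambda$ on words that is invariant under rotation, satisfies $\lambda(w^{j})=j\lambda(w)$,
has finite sublevel sets, and has the following properties.
\begin{itemize}
\item[(A1)] There is $c>0$ with $|\lambda(uv)-\lambda(u)-\lambda(v)|\leq c$ for all words $u,v$.
\item[(A2)] For each word $w$, we have $\lambda(w^{k+1}b)-\lambda(w^{k}b)\to\lambda(w)$ as $k\to\infty$, uniformly in the word $b$.
\item[(A3)] There are $\sigma>0$ and $a\in(1,2)$ such that $e^{\sigma\lambda(w)}\leq a^{|w|}$ for all words $w$, and $\sum_{p,q\geq1}e^{-\sigma\lambda(L^{p}R^{q})}<\infty$.
\end{itemize}
\end{dfn}

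We put $\ell(w)=2\log r(w)$ for every word $w$, and we let $\ell_h(w)$ be the sum of $h$ over $|w|$ consecutive shifts of the periodic sequence $w^{\infty}$.

\begin{lem}\label{lem.admissible}
The functions $\ell$, $\ell_h$, and $\lc$ are admissible lengths.
\end{lem}

\begin{proof}
Invariance under rotation and homogeneity are clear.

\emph{The hyperbolic length.}
Since $w$ begins with $L$ and ends with $R$, its largest entry is the lower right one, $d(w)$. Hence
\[d(w)\leq r(w)\leq\tr w\leq2d(w),\qquad d(u)d(v)\leq d(uv)\leq2d(u)d(v).\]
This gives (A1). Since $d(L^{p}R^{q})=pq+1$, it also shows that the sublevel sets are finite.

The matrix $w$ has positive entries, so $w^{k}/r(w)^{k}$ converges to a matrix with positive entries.
Given $\varepsilon>0$, we therefore have $e^{-\varepsilon}r(w)w^{k}\leq w^{k+1}\leq e^{\varepsilon}r(w)w^{k}$ entrywise for large $k$.
These inequalities survive multiplication by $b$, and the spectral radius of a non-negative matrix is monotone in its entries. This gives (A2).

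Both $L$ and $R$ have operator norm $\kappa=(1+\sqrt5)/2$, so $r(w)\leq\kappa^{|w|}$.
Thus (A3) holds with $\sigma=2/3$ and $a=\kappa^{4/3}$, because $\kappa^{4}<8$ and $\sum(pq)^{-4/3}<\infty$.

\emph{The length $\ell_h$}, which includes $\lc$ as the case $h=1$.
The bounds $|w|\min h\leq\ell_h(w)\leq|w|\max h$ give the finiteness, and they give (A3) with $\sigma=1/(2\max h)$ and $a=\sqrt e$.
Suppose that a string occurs in two sequences, and that these also agree on $j\geq0$ letters at each side of it.
By H\"older continuity and a geometric series, the sums of $h$ over the two occurrences differ by $O(\vartheta^{j})$, where $\vartheta\in(0,1)$ and the constant depend only on $h$.
The case $j=0$ gives (A1).
For (A2), put $j=\lfloor k/2\rfloor$ and $v=w^{k-j}bw^{j}$, so that $v$ and $wv$ are rotations of $w^{k}b$ and $w^{k+1}b$.
In $(wv)^{\infty}$, $w^{\infty}$, and $v^{\infty}$, each displayed factor is preceded and followed by $w^{j}$.
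Hence $\ell_h(wv)-\ell_h(w)-\ell_h(v)=O(\vartheta^{j})$.
\end{proof}

\subsection{Different densities}\label{subsec.densities}

Here we take Theorems \ref{thm.main} and \ref{thm.comb} as known and follow \cite[Section 3]{Ueki}. Nothing in Part II depends on this subsection.

\begin{proof}[Proof of Theorem \ref{thmD}]
The claims on the parity of $\Psi$ are those two theorems for $\LL=K_{2,3}$ and $\rho=\lk(\,\cdot\,,K_{2,3})\bmod2$.
Sarnak \cite{Sarnak} and Mozzochi \cite[Theorem 1.5]{Mozzochi} showed that the distribution of $\Psi/\ell$ over the knots with $\ell<T$ tends to the centered Cauchy law of scale $3/\pi$.
This gives the density $\frac2\pi\arctan\frac\pi3$.

By Hoeffding's inequality, all but $O(2^{k}e^{-k/20})$ strings of $k$ letters have $|\Psi|\leq0.32k$ and at least $k/3$ changes of letter.
The cyclic word of such a string has at least $k/6$ blocks, each of them entrywise at least $LR$.
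It thus satisfies $\ell\geq k\,\ell(LR)/6>0.32k\geq|\Psi|$.
So there are $O((2e^{-1/20})^{T/\min h})$ knots with $|\Psi|>\ell$ and $\ell_h\leq T$,
while there are at least $2^{T/\max h-o(T)}$ knots with $\ell_h<T$.
The quotient tends to $0$ if $\min h/\max h>1-1/(20\log2)=0.927\ldots$.
\end{proof}

\part{The exchange of subwords}

\section{Counting words}\label{sec.count}

Fix an admissible length $\lambda$.
Give the $j$-th power of a primitive cyclic word the \emph{mass} $1/j$, and let $N(T)$ be the total mass of the cyclic words with $\lambda\leq T$.
A cyclic word of mass $1/j$ with $n$ blocks has $n/j$ representatives, so
\[N(T)=\sum_{\lambda(w)\leq T}\frac1{n(w)},\]
where $w$ runs through words.
A set of cyclic words is \emph{negligible} if its members with $\lambda\leq T$ have total mass $o(N(T))$ as $T\to\infty$.

A \emph{marker} is a word $xuy$ in which $x$ and $y$ are distinct blocks that do not occur in $u$.
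\emph{Distinct occurrences of markers with the same $x$ and $y$ never overlap.}
Indeed, if one starts within the other, then both start at the same $x$, and both end at the next $y$.

\begin{lem}\label{lem.count}
The following four assertions hold.
\begin{enumerate}
\item $N(T-s)=O(e^{-\sigma s}N(T))$, uniformly in $T\in\R$ and $s\geq0$.
\item $N(T+s)=O(N(T))$ as $T\to\infty$, for each fixed $s\geq0$.
\item The proper powers are negligible.
\item For each marker $m$, the cyclic words that do not contain $m$ are negligible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We add a prefix.
Put $k=\lfloor\sigma(s-c)/\log a\rfloor$. Since $N$ is non-decreasing, we may assume that $s$ is so large that $k\geq2$.
There are $2^{k-2}$ words $u$ with $|u|=k$, and they satisfy $\lambda(u)\leq s-c$ by (A3).
For such $u$ and for $\lambda(w)\leq T-s$, the products $uw$ are distinct, and they have $\lambda(uw)\leq T$ and $n(uw)\leq k\,n(w)$.
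Hence $N(T)\geq(2^{k-2}/k)N(T-s)$.
This proves (1), because $e^{\sigma s}=O(a^{k})=O(2^{k}/k)$.

Taking $T-s=\lambda(LR)$, we get $e^{\sigma T}=O(N(T))$.
For each fixed $k$, the series $\sum_{n(w)\leq k}e^{-\sigma\lambda(w)}$ converges by (A1) and (A3). Dominated convergence then gives
\begin{equation}\label{eq.few}
\#\{w\mid n(w)\leq k,\ \lambda(w)\leq T\}=o(e^{\sigma T})=o(N(T)).
\end{equation}

(2) We delete a prefix.
As the sublevel sets are finite, there is $k$ such that $\lambda(u)\geq s+c$ whenever $n(u)=k$.
A word with more than $k$ blocks has the form $uw$ with $n(u)=k$, and $\lambda(w)\leq\lambda(uw)-\lambda(u)+c$. Therefore
\[N(T+s)\leq o(e^{\sigma T})+\sum_{n(u)=k}N\bigl(T-(\lambda(u)-s-c)\bigr).\]
By (1), the last sum is $O\bigl(N(T)\sum_{n(u)=k}e^{-\sigma\lambda(u)}\bigr)=O(N(T))$.

(3) A proper power with $\lambda\leq T$ has a primitive root with $\lambda\leq T/2$ and an exponent at most $T/\min\lambda$.
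There are thus $O(TN(T/2))$ of them, and this is $o(N(T))$ by (1).

(4) If a word $w$ does not contain $m$, then $m$ occurs exactly once in the cyclic word $mw$.
That cyclic word is therefore primitive and determines $w$.
So the number of such $w$ with $\lambda(w)\leq T$ is at most $N(T+\lambda(m)+c)$, which is $O(N(T))$ by (2).
Those with $n(w)>k$ contribute $O(N(T)/k)$ to $\sum1/n(w)$, with a constant independent of $k$.
The others contribute $o(N(T))$ by \eqref{eq.few}. Since $k$ is arbitrary, (4) follows.
\end{proof}

\section{One rectangle and the fundamental group}\label{sec.top}

From now on, $\LL$ consists of finitely many modular knots and possibly $K_{2,3}$, and $\rho\colon\pi_1(S^{3}-\LL)\surj G$ is a surjection onto a finite group.
Put
\[X=M-(\LL\cup E).\]
This open set is invariant under the flow.
It arises from $S^{3}-\LL$ by removing, one after the other, closed submanifolds of codimension two.
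Hence $X$ is connected, and $\rho$ induces a surjection $\pi_1(X)\surj G$, which we also call $\rho$.
If $C_w\not\subset\LL$, then we write $\Fr(w)$ for the conjugacy class $\rho([C_w])$.

\subsection{Words as loops}

Choose a block $z$ that occurs in none of the words of the modular knots in $\LL$, and put
\[B=(-\infty,-1)\times z(0,1)\subset S.\]
Since $z(0,1)=zL(0,\infty)$, an orbit is in $B$ exactly when it has just read $R$ and is about to read $zL$, by (F1) and (F2).
In other words, it is at the start of a block $z$. Hence $B\subset X$.
As $B$ is contractible, we use it as the base point: every path in $X$ with both ends in $B$ defines an element of $\pi_1(X)$.

Let $W$ be the semigroup of the words whose first block is $z$.
For $w\in W$, each point of the subrectangle $B_w=(-\infty,-1)\times wz(0,1)$ of $B$ reads $w$ and is then in $B$ again.
These orbit segments lie in $X$, because $X$ is invariant, and they vary continuously over the connected set $B_w$.
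They therefore define a single element $[w]\in\pi_1(X)$. We note three properties.
\begin{itemize}
\item[(W1)] $[ww']=[w][w']$. Indeed, a point of $B_{ww'}$ lies in $B_w$, and it is in $B_{w'}$ after reading $w$.
\item[(W2)] The loop $C_w$ represents $[w]$, because $(w^{-},w^{+})\in B_w$.
\item[(W3)] Every orbit segment of positive length from $B$ to $B$ represents some $[w]$.
Indeed, it runs from the start of one block $z$ to the start of another, so it reads some $w\in W$ and starts in $B_w$.
\end{itemize}

\begin{lem}\label{lem.generate}
The elements $[w]$ with $w\in W$ generate the group $\pi_1(X)$.
\end{lem}

\begin{proof}
Let $Y\subset X$ be the union of the orbits that meet $B$.
If a geodesic has endpoints $(\xi,z^{+})$, then its translate by $z^{-k}$ has endpoints that converge to $(z^{-},z^{+})\in B$ as $k\to\infty$.
Since $B$ is open in $S$, the geodesic projects into $Y$.
Using $z^{k}$, we see the same for a geodesic with endpoints $(z^{-},\eta)$.
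Thus $Y$ contains the image of every geodesic that starts in $\Gamma z^{-}$ or ends in $\Gamma z^{+}$.
Like all $\Gamma$-orbits, these two sets are dense in $\partial\HH$.

Each point of $X$ has a neighborhood $U\cong J^{-}\times J^{+}\times J$ in $X$, a product of three intervals whose coordinates are the two endpoints and the time.
The set $U\cap Y$ contains
\[\Bigl(\bigl((J^{-}\cap\Gamma z^{-})\times J^{+}\bigr)\cup\bigl(J^{-}\times(J^{+}\cap\Gamma z^{+})\bigr)\Bigr)\times J.\]
This grid is connected and dense in $U$. Hence $U\cap Y$ is connected and dense in $U$.

Let $H$ be the subgroup generated by the $[w]$, and let $\widehat X\to X$ be the corresponding connected covering. The flow lifts to $\widehat X$.
Let $Y_0$ be the union of the lifted orbits that meet the base sheet over $B$, and let $Y_1$ be the union of those that meet another sheet over $B$.
Both sets are open, and together they form the preimage of $Y$.
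They are disjoint by (W3), since a path with class in $H$ that starts in the base sheet ends there.

In a sheet over a box $U$, the preimage of $Y$ is dense and connected, so it lies in just one of $Y_0$ and $Y_1$.
The closures of $Y_0$ and $Y_1$ are therefore disjoint and cover $\widehat X$.
As $\widehat X$ is connected, $Y_1$ is empty. So the covering has one sheet, and $H=\pi_1(X)$.
\end{proof}

\subsection{The number of letters}

The orbit $E$ was removed for the sake of the next lemma, which is needed only for Theorem \ref{thmA}.

\begin{lem}\label{lem.two}
There is a homomorphism $\iota\colon\pi_1(X)\to\Z$ that takes the value $|w|$ on every loop $C_w\subset X$.
Moreover, some $\mu\in\pi_1(X)$ has $\rho(\mu)=1$ and $\iota(\mu)=2$.
\end{lem}

\begin{proof}
Let $\iota$ be the intersection number with $S$, which is closed in $M-E$ and is co-oriented by the flow.
The loop $C_w$ crosses $S$ positively $|w|$ times.

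Give the coordinates $(x,\theta)$ to the unit vector at $x+\sqrt{-1}$ that makes the angle $\theta$ with the upward direction.
Let $\mu$ be a small circle around $(0,0)$ in this plane.
It avoids $E$, and it bounds a disk in $M-\LL$ because its center lies on $E$. Hence $\rho(\mu)=1$.
The circle meets $S$ at its two points with $x=0$.
At these points it crosses $\{x=0\}$ in opposite directions, and so does the flow, because $\theta$ has opposite signs.
The two intersections thus have the same sign, and $\iota(\mu)=2$ for one orientation of $\mu$.
\end{proof}

\begin{rem}\label{rem.sources.top}
Lemma \ref{lem.generate} plays the role of \cite[Lemma 5.1]{McMullen} and of its extension in \cite[Section 7]{Ueki}.
For transitive Anosov flows on closed manifolds, Adachi \cite{Adachi} proved that the closed orbits generate the fundamental group,
and Pollicott \cite{Pollicott} treated the returns to a small transversal by symbolic dynamics.
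The grid of stable and unstable leaves is a topological form of the argument of Hopf \cite{Hopf}.
\end{rem}

\section{The exchange}\label{sec.exchange}

For $w\in W$ we abbreviate $\rho([w])$ to $\rho(w)$.
By (W1) and (W2), this map is multiplicative, and $\Fr(w)$ is the class of $\rho(w)$.

\begin{dfn}
Let $\Lambda$ be the set of the $(g,t)\in G\times\R$ with the following property.
For every $\varepsilon>0$ there are $u,v\in W$ such that
\begin{equation}\label{eq.pair}
\rho(v)=g\rho(u),\qquad|\lambda(vb)-\lambda(ub)-t|\leq\varepsilon\quad\text{for every word }b.
\end{equation}
\end{dfn}

We can always arrange that $\rho(u)=1$, by appending $u^{\#G-1}$ to both $u$ and $v$.

\begin{lem}\label{lem.group}
The set $\Lambda$ is a closed subgroup of $G\times\R$, and it contains $(\rho(w),\lambda(w))$ for every $w\in W$.
If two words have lengths with irrational ratio, then $\Lambda=G\times\R$.
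\end{lem}

\begin{proof}
The set $\Lambda$ is closed by its definition, and interchanging $u$ and $v$ gives inverses.
Let $(u,v)$ and $(u',v')$ satisfy \eqref{eq.pair} for $(g,t)$ and $(g',t')$, with $\rho(u)=\rho(u')=1$. By invariance under rotation,
\[\lambda(vv'b)-\lambda(uu'b)=\bigl(\lambda(vv'b)-\lambda(uv'b)\bigr)+\bigl(\lambda(v'bu)-\lambda(u'bu)\bigr).\]
So $(uu',vv')$ satisfies \eqref{eq.pair} for $(gg',t+t')$ with $2\varepsilon$ in place of $\varepsilon$.
For $w\in W$, the pairs $(w^{k},w^{k+1})$ and (A2) show that $(\rho(w),\lambda(w))\in\Lambda$.
Hence $\Lambda$ is a subgroup, and it projects onto $G$ by Lemma \ref{lem.generate}.

Now let $w$ be any word, and consider the pairs $(u,v)=(zw^{k},zw^{k+1})$.
The element $\rho(v)\rho(u)^{-1}$ takes some value $g$ for infinitely many $k$.
By (A2), applied with $bz$ in place of $b$, we get $(g,\lambda(w))\in\Lambda$, and hence $(1,\#G\cdot\lambda(w))\in\Lambda$.
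If two lengths have irrational ratio, then these elements generate a dense subgroup of $\{1\}\times\R$, so $\Lambda=G\times\R$.
\end{proof}

\begin{prop}\label{prop.exchange}
Let $I\subset\Lambda$ be finite and nonempty.
Let $\varepsilon>0$ be so small that distinct second coordinates of elements of $I$ differ by more than $2\varepsilon$.
Then there are words $m_i$ for $i\in I$, and there are $\beta(b)\in G$, $\tau(b)\in\R$, and $\omega(b)>0$ for each possibly empty word $b$, with the following properties.
\begin{enumerate}
\item If $i=(g,t)$, then $\Fr(m_ib)$ is the class of $g\beta(b)$, and $|\lambda(m_ib)-\tau(b)-t|\leq\varepsilon$.
\item The set $\mathcal M$ of the cyclic words of the form $m_ib$ has negligible complement, and every finitely supported function $f$ on cyclic words satisfies
\[\sum_{\gamma\in\mathcal M}\mass(\gamma)f(\gamma)=\sum_b\omega(b)\sum_{i\in I}f(m_ib).\]
\end{enumerate}
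\end{prop}

\begin{proof}
For each $i\in I$ choose $(u_i,v_i)$ as in \eqref{eq.pair}, with $\rho(u_i)=1$.
Let $w_0$ be the product of all the $u_i$ in some order, and let $w_i$ be the same product with the factor $u_i$ replaced by $v_i$.
Choose distinct blocks $x$ and $y$ that occur in no $w_i$; in particular they differ from $z$. Put
\[m_i=xw_izy,\qquad\beta(b)=\rho(zybx),\qquad\tau(b)=\lambda(w_0zybx).\]

(1) The word $m_ib$ is a rotation of $w_i\cdot zybx$. Both factors lie in $W$, and $\rho(w_i)=g$. This gives the class.
The estimate for the length is \eqref{eq.pair}, after a rotation that brings the replaced factor to the front.

(2) The $m_i$ are markers, so the complement of $\mathcal M$ is negligible by Lemma \ref{lem.count}~(4).
They are distinct: $w_i$ determines $g=\rho(w_i)$, and it determines $t$ by (1) and the choice of $\varepsilon$.
Let $k(b)$ be the total number of occurrences of these markers in $b$, and put $\omega(b)=1/(1+k(b))$.
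Since occurrences do not overlap, the cyclic word $m_ib$ has exactly $1+k(b)$ of them, whatever $i$ is.
If $\gamma\in\mathcal M$ has mass $1/j$ and has $k$ occurrences, then exactly $k/j$ of its representatives begin with one of the $m_i$.
So $\gamma$ appears $k/j$ times on the right hand side, each time with the weight $1/k$.
\end{proof}

\begin{rem}\label{rem.sources.exchange}
Lemma \ref{lem.count}~(4) is a weak pattern theorem.
Kesten \cite{Kesten} combined a pattern theorem with an exchange of patterns to obtain a ratio limit theorem for self-avoiding walks; see \cite{Madras,HK} for later developments.
Non-overlapping markers are a standard device of symbolic dynamics.
The group $\Lambda$ is analogous to the transitivity group of Brin \cite{Brin}.
\end{rem}

\section{The generic ordering and the trace ordering}\label{sec.main}

Let $\pi(T)$ be the number of modular knots with $\lambda\leq T$. By Lemma \ref{lem.count}~(3), we have $\pi(T)\sim N(T)$.

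\begin{thm}[Theorems \ref{thmB} and \ref{thmC}]\label{thm.main}
Let $\lambda$ be an admissible length that takes two values with irrational ratio, and let $C\subset G$ be a conjugacy class.
As $T\to\infty$, the number of modular knots with $\lambda\leq T$ and $\Fr=C$ is $(\#C/\#G+o(1))\,\pi(T)$,
and the number of modular knots with $\lambda=T$ is $o(\pi(T))$.
\end{thm}

\begin{proof}
Let $f_T$ be either of the two functions
\[\Bigl(\one_{\Fr=C}-\frac{\#C}{\#G}\Bigr)\one_{\lambda\leq T},\qquad\one_{\lambda=T}\]
on cyclic words, where $\one_{\Fr=C}$ is taken to be $0$ if $\Fr$ is undefined.
As the proper powers are negligible, it suffices to show that $\sum_\gamma\mass(\gamma)f_T(\gamma)=o(N(T))$.

Fix an integer $Q\geq1$. By Lemma \ref{lem.group}, we may apply Proposition \ref{prop.exchange} to
\[I=G\times\{1/Q,2/Q,\dots,1\},\qquad\varepsilon=1/(3Q).\]
Fix $b$. If $|\tau(b)+t-T|>\varepsilon$, then the lengths $\lambda(m_{g,t}b)$ for $g\in G$ are all less than $T$ or all greater than $T$.
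Since $g\beta(b)$ runs once through $G$, we then have $\sum_{g}f_T(m_{g,t}b)=0$.
At most one value of $t$ has $|\tau(b)+t-T|\leq\varepsilon$.
It contributes at most $\#G=\#I/Q$ in absolute value, and if it exists, then $\lambda(m_ib)\leq\tau(b)+1+\varepsilon\leq T+1$ for every $i\in I$.
In all cases,
\[\Bigl|\sum_{i\in I}f_T(m_ib)\Bigr|\leq\frac1Q\sum_{i\in I}\one_{\lambda\leq T+1}(m_ib).\]
Multiply by $\omega(b)$, sum over $b$, and use Proposition \ref{prop.exchange}~(2) on both sides. The result is
\[\Bigl|\sum_\gamma\mass(\gamma)f_T(\gamma)\Bigr|\leq\frac{N(T+1)}Q+o(N(T)).\]
By Lemma \ref{lem.count}~(2), the quotient $N(T+1)/N(T)$ stays bounded as $T\to\infty$. Since $Q$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
The lengths $\ell_h$ and $\ell$ are admissible by Lemma \ref{lem.admissible}.
For $\ell_h$ an irrational ratio is assumed. For $\ell$ we use the same two words as \cite{Ueki}.
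The positive powers of $r(LR)=(3+\sqrt5)/2$ and of $r(LR^{2})=2+\sqrt3$ are irrational numbers in different quadratic fields, so $\ell(LR)/\ell(LR^{2})\notin\Q$.

Apply Theorem \ref{thm.main} with $\LL=K_1\cup\dots\cup K_n$.
If the $\nu$-th modular knot has length $T$, then the first $\nu$ modular knots include all those with $\lambda<T$ and none with $\lambda>T$.
They thus differ from the set $\{\lambda\leq T\}$ by $o(\pi(T))$ knots, and the density in Definition \ref{dfn.law} is $\#C/\#G$.
The single term $K_{2,3}$ has no effect on a density.
\end{proof}

\section{The combinatorial ordering}\label{sec.comb}

Let $P_n$ be the number of modular knots with $\lc=n$, and let $P_n(C)$ be the number of those outside $\LL$ with $\Fr=C$.
Since only $O(2^{n/2})$ strings of $n$ letters are proper powers, we have $P_n\sim2^{n}/n$.

\begin{thm}[Precise form of Theorem \ref{thmA}]\label{thm.comb}
Call a homomorphism $\chi\colon G\to\{\pm1\}$ a \emph{parity character} if $\chi(\Fr(\gamma))=(-1)^{\lk(C_\gamma,K_{2,3})}$ for all but finitely many modular knots.
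There is at most one parity character, and there is none unless $K_{2,3}\subset\LL$.
Put $\delta(C)=\chi(C)$ if a parity character $\chi$ exists, and $\delta(C)=0$ otherwise.
Then for every conjugacy class $C$, as $n\to\infty$,
\begin{align}
\frac{P_n(C)}{P_n}&=\frac{\#C}{\#G}\bigl(1+(-1)^{n}\delta(C)\bigr)+o(1),\label{eq.level}\\
\frac{\sum_{k\leq n}P_k(C)}{\sum_{k\leq n}P_k}&=\frac{\#C}{\#G}\Bigl(1+\frac{(-1)^{n}}3\delta(C)\Bigr)+o(1).\label{eq.threshold}
\end{align}
In particular, if $\chi$ exists, then the second quotient has lower limit $\frac23\#C/\#G$ and upper limit $\frac43\#C/\#G$.
\end{thm}

\begin{proof}
\emph{Step 1: two cases.}
Take $\lambda=\lc$, and let $\Lambda_0\subset G\times\Z$ be the image of $(\rho,\iota)$.
By Lemmas \ref{lem.generate} and \ref{lem.two}, it is generated by the elements $(\rho(w),|w|)$ with $w\in W$.
Hence $\Lambda_0\subset\Lambda$ by Lemma \ref{lem.group}.
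Put $G_n=\{g\mid(g,n)\in\Lambda_0\}$.
Since $|zLR^{2}|-|zLR|=1$, each $G_n$ is nonempty, and so it is a coset of the normal subgroup $G_0$.
Moreover $\Fr(w)\subset G_{|w|}$ whenever $C_w\not\subset\LL$.

The group $\Lambda_0$ projects onto $G$, and it contains $(1,2)$ by Lemma \ref{lem.two}. There are thus two cases.
\begin{itemize}
\item[(a)] $(1,1)\in\Lambda_0$. Then $G_n=G$ for all $n$.
\item[(b)] $(1,1)\notin\Lambda_0$. Then $g$ determines the parity of $n$ for $(g,n)\in\Lambda_0$.
This defines a surjective homomorphism $\chi_0\colon G\to\{\pm1\}$ with $G_n=\chi_0^{-1}((-1)^{n})$.
\end{itemize}

\emph{Step 2: the exchange.}
Apply Proposition \ref{prop.exchange} to $I=G_0\times\{0\}$ and $\varepsilon=1/3$.
For fixed $b$, the lengths of the words $m_{g,0}b$ are integers within $1/3$ of $\tau(b)$, so they have a common value $n$.
The elements $g\beta(b)$ lie in $G_n$, and hence they run once through $G_n$.
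Consequently, for every $n$, the function
\[f=\Bigl(\one_{\Fr=C}-\frac{\#(C\cap G_n)}{\#G_n}\Bigr)\one_{\lc=n}\]
satisfies $\sum_{i}f(m_ib)=0$ for every $b$.
The proper powers and the complement of $\mathcal M$ are negligible, and $N(n)\sim\sum_{k\leq n}P_k=O(P_n)$.
So Proposition \ref{prop.exchange}~(2) gives
\begin{equation}\label{eq.coset}
\frac{P_n(C)}{P_n}=\frac{\#(C\cap G_n)}{\#G_n}+o(1).
\end{equation}

\emph{Step 3: the parity character.}
Let $\chi$ be a parity character.
By \eqref{eq.coset}, every class in $G_n$ occurs among the knots of length $n$ when $n$ is large.
By \eqref{eq.ghys}, $\chi$ therefore equals $(-1)^{n}$ on $G_n$. This is impossible in case (a), and it forces $\chi=\chi_0$ in case (b).

Conversely, in case (b) the homomorphism $\chi_0$ is a parity character by \eqref{eq.ghys}.
The homomorphisms $\chi_0\circ\rho$ and $(-1)^{\lk(\,\cdot\,,K_{2,3})}$ agree on the generators $[w]$, and hence on $\pi_1(X)$.
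So $\rho$ is nontrivial on a meridian of $K_{2,3}$, which requires $K_{2,3}\subset\LL$.

Now \eqref{eq.coset} is \eqref{eq.level}. Summation gives \eqref{eq.threshold}, because $P_n\sim2^{n}/n$ implies
$\sum_{k\leq n}P_k\sim2P_n$ and $\sum_{k\leq n}(-1)^{k}P_k\sim\frac23(-1)^{n}P_n$.
\end{proof}

\section{Further remarks}\label{sec.remarks}

\subsection{Linking numbers and branched covers}

The equidistribution of linking numbers modulo an integer, stated in \cite{Ueki}, is the case of a cyclic group in Theorems \ref{thmA}--\ref{thmC}.
The theorems of \cite{Ueki} on branched covers and on subgroups of finite index are deduced there from Theorems \ref{thmB} and \ref{thmC} by a result of Gropper, Ueki, and Wang \cite{GUW}.
That deduction needs two facts about the length: $\pi(T/2)=o(\pi(T))$, and only $o(\pi(T))$ knots have length exactly $T$.
They are contained in Lemma \ref{lem.count}~(1) and Theorem \ref{thm.main}, so those theorems need no prime orbit theorem either.

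\subsection{What is not proved here}

The exchange gives proportions only.
The transfer operator of \cite{Ueki} also gives the asymptotic size of $\pi(T)$ and a meromorphic continuation of the $L$-functions, and we recover neither.
We have not treated the versions for compact Lie groups in \cite{Ueki,Ueki2}.

\end{document}
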